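\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\GMP}{\mathrm{GMP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Magic Formula for GMP Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
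\maketitle

\begin{abstract}
The magic formula says that a GMP matrix $A$ is periodic with a given finite gap spectrum $E$ exactly when $\Delta_E(A)=S^{g+1}+S^{-(g+1)}$. Its known proof passes through transfer matrices and the inverse spectral theory of reflectionless operators. We derive it in about a page from the position of the zero entries of $A$ and its resolvents. The main point is that a self-adjoint matrix of bandwidth at most $g$ which commutes with $A$ is a scalar. The parametrization of the isospectral torus by characters, on which the earlier proof rests, is then deduced from the magic formula.

\medskip\noindent
\emph{Key words:} GMP matrices; magic formula; commuting band matrices; functional models

\noindent
\emph{Mathematics Subject Classification:} 47B36; 42C05; 30F15
\end{abstract}

\section{Introduction}

Let us first recall how periodicity of a Jacobi matrix is expressed by an operator identity. Let $\{e_j\}$ be the standard basis of $\ell^2(\bbZ)$ and $Se_j=e_{j+1}$. The spectrum of a two-sided $p$-periodic Jacobi matrix is $E=T_p^{-1}([-2,2])$, where the polynomial $T_p$ is its discriminant. Damanik, Killip and Simon \cite{DKS} showed that a Jacobi matrix $J$ is $p$-periodic with this spectrum if and only if
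\begin{gather*}
T_p(J)=S^p+S^{-p}.
\end{gather*}
A general finite gap set
\begin{gather*}
E=[\bb_0,\ba_0]\setminus\bigcup_{j=1}^g(\ba_j,\bb_j),\qquad g\geq1,
\end{gather*}
that is, a union of $g+1$ disjoint non-degenerate compact intervals, need not admit such a polynomial. Eichinger and Yuditskii \cite{Eich,EY,Yud} replaced $T_p$ by a rational function and Jacobi matrices by GMP matrices. For the earlier case of two intervals see \cite{EPY,EnPY}.

Throughout, $n=g+1$, $U=S^n$, and congruences are taken modulo $n$. For an ordered collection $\bC=(\bc_1,\dots,\bc_g)$ of distinct real points we put
\begin{gather*}
(z_0,\dots,z_g)=(\bc_1,\dots,\bc_g,\infty),\qquad
r_k(z)=\frac1{z_k-z}\quad(0\leq k<g),\qquad r_g(z)=z,
\end{gather*}
and $z_{j+n}=z_j$ for $j\in\bbZ$. By a \emph{discriminant with poles $\bC$} we mean a function
\begin{gather}\label{eq:disc}
\Delta=d+\sum_{k=0}^g\nu_kr_k,\qquad d\in\bbR,\qquad \nu_k>0.
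\end{gather}
The following lemma is known, cf.~\cite[Lemma~1.2]{Eich}. We include its short proof.

\begin{Lemma}\label{lem:disc}
For every discriminant $\Delta$, the set $\Delta^{-1}([-2,2])$ is a finite gap set. Every finite gap set $E$ arises in this way from exactly one discriminant, denoted by $\Delta_E$.
\end{Lemma}

\begin{proof}
The function \eqref{eq:disc} has degree $n$ and increases from $-\infty$ to $+\infty$ on each of the $n$ components of $\bbR\setminus\bC$. So the preimage of $[-2,2]$ consists of $n$ disjoint intervals, with $\Delta=-2$ at the left endpoints $\bb_j$ and $\Delta=2$ at the right endpoints $\ba_j$. Comparing zeros, poles and the value at infinity, we get
\begin{gather}\label{eq:product}
\frac{\Delta(z)-2}{\Delta(z)+2}=\prod_{j=0}^g\frac{z-\ba_j}{z-\bb_j},
\end{gather}
which proves uniqueness. Given $E$, let $G$ be the right-hand side of \eqref{eq:product}. It has degree $n$, runs from $0$ to $+\infty$ in each gap, and equals $1-|E|/z+O(z^{-2})$ at infinity. Hence it takes the value $1$ only at infinity and once in each gap, where $G'>0$. Thus $\Delta=2(1+G)/(1-G)$ has the form \eqref{eq:disc}, and $\Delta^{-1}([-2,2])=E$.
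\end{proof}

The root $\Psi$ of
\begin{gather}\label{eq:Psi}
\Psi+\Psi^{-1}=\Delta_E,\qquad |\Psi|<1\quad\text{in}\quad\Omega=\overline{\bbC}\setminus E,
\end{gather}
is the Ahlfors function of $\Omega$ \cite{Pom}. Its zeros are the poles of $\Delta_E$. We will not use its extremal property, so \eqref{eq:Psi} may be taken as the definition of $\Psi$.

Next we write out \cite[Definitions~1.3 and~1.4]{Eich} entry by entry. Let $\tilde\bC=\diag(\bc_1,\dots,\bc_g,0)$, with rows and columns numbered from $0$ to $g$.

\begin{Definition}\label{def:GMP}
A bounded real symmetric matrix $A$ on $\ell^2(\bbZ)$ is of class $\bbA(\bC)$ if its entries on and above the diagonal vanish except for
\begin{gather}\label{eq:entries}
A_{mn-1,\,mn+j}=p^{(m)}_j,\qquad
A_{mn+i,\,mn+j}=q^{(m)}_ip^{(m)}_j+\tilde\bC_{ij},\qquad 0\leq i\leq j\leq g,\quad m\in\bbZ,
\end{gather}
where $p^{(m)}_j,q^{(m)}_j\in\bbR$ and $p^{(m)}_g>0$. We write $A\in\GMP(\bC)$ if, in addition,
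\begin{gather*}
\bc_k\notin\sigma(A)\qquad\text{and}\qquad S^{-k}(\bc_k-A)^{-1}S^k\in\bbA(\bC_k),\qquad 1\leq k\leq g.
\end{gather*}
Here $\bC_k$ is the image of $(\bc_{k+1},\dots,\bc_g,\infty,\bc_1,\dots,\bc_{k-1})$ under $z\mapsto1/(\bc_k-z)$.
\end{Definition}

The collections $\bC_k$ are implicit in \cite[Definition~1.4]{Eich}, and their values play no role in our proof of the magic formula. The matrix $A$ is called \emph{periodic} if its coefficients do not depend on $m$; we then drop the superscript. Since the entries determine the coefficients, periodicity means $AU=UA$. Let $A(E,\bC)$ be the set of periodic $A\in\GMP(\bC)$ with $\sigma(A)=E$. The magic formula \cite[Theorem~1.6]{Eich} reads as follows.

\begin{Theorem}\label{thm:magic}
Let $E$ be a finite gap set, $\bC$ an ordering of the finite poles of $\Delta_E$, and $A\in\GMP(\bC)$. Then
\begin{gather*}
A\in A(E,\bC)\iff\Delta_E(A)=S^{g+1}+S^{-(g+1)}.
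\end{gather*}
\end{Theorem}

The proof in \cite{Eich} begins by factorizing a transfer matrix. Together with a cyclicity result from \cite{Yud}, this gives the spectrum of a periodic GMP matrix and shows that the matrix is reflectionless. The theory of Sodin and Yuditskii \cite{SY} then identifies it with a multiplication operator in a space of character automorphic functions, where the magic formula becomes \eqref{eq:Psi}. Functional models are also the route taken in \cite{Yud} and, for the unitary analogue, in \cite{CEV}.

We use none of these tools for Theorem~\ref{thm:magic}, and we need no Floquet decomposition or determinant for it either. We read off the numbers $\nu_k$ from the outermost diagonals of $A$ and its resolvents, and show that all the other diagonals cancel automatically. This gives the following statement, in which no set $E$ is prescribed.

\begin{Theorem}\label{thm:general}
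A matrix $A\in\GMP(\bC)$ is periodic if and only if $\Delta(A)=U+U^{-1}$ for some discriminant $\Delta$ with poles $\bC$. For any such $\Delta$ we have $\sigma(A)=\Delta^{-1}([-2,2])$.
\end{Theorem}

Once the magic formula is available, it provides explicit eigenvectors of $A$. These lead to the other main result of \cite{Eich}, Theorem~1.5 there, without the inverse theory of \cite{SY}. For a character $\alpha\in\Gamma^*\cong\bbR^g/\bbZ^g$ of the fundamental group of $\Omega$, let $A(\alpha,\bC)$ be the matrix of multiplication by $z$ in the basis $\{f_j^\alpha\}$ of \cite{Eich}, which we recall in Section~\ref{sec:def}.

\begin{Theorem}\label{thm:torus}
Let $E$ and $\bC$ be as in Theorem~{\rm\ref{thm:magic}}. Then $\alpha\mapsto A(\alpha,\bC)$ is a bijection from $\Gamma^*$ onto $A(E,\bC)$ modulo the sign changes $(p_j,q_j)\mapsto(-p_j,-q_j)$, $0\leq j<g$.
\end{Theorem}

Several ingredients are older. Comparing leading coefficients of commuting operators goes back at least to Burchnall and Chaundy \cite{BC}. Na\u{\i}man showed that $S^p+S^{-p}$ is a polynomial in any $p$-periodic Jacobi matrix, and that a band matrix commuting with $S^p+S^{-p}$ is periodic; see the account in \cite{DKS} and \cite[Lemma~8.2.4]{Simon}. It is observed in \cite{Eich} that each entry on the outermost diagonal of $\Delta(A)$ comes from a single summand. What we add is that the same zero pattern determines the remaining diagonals and the spectrum. In the proof of Theorem~\ref{thm:torus}, the model is that of \cite{Eich,SY,Yud}, the use of eigenvectors as functions on the spectral curve follows \cite{Kri,vMM}, and the uniqueness argument is familiar from the theory of bundle shifts \cite{AD}.

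Section~\ref{sec:direct} contains the complete proofs of Theorems~\ref{thm:general} and~\ref{thm:magic}. Section~\ref{sec:fm} is needed only for Theorem~\ref{thm:torus}.

\section{Direct spectral theory and the magic formula}\label{sec:direct}

We say that a matrix $X$ has bandwidth at most $m$ if $X_{ij}=0$ for $|i-j|>m$. If a real symmetric matrix of this kind commutes with a Jacobi matrix $J$, its $m$-th diagonal is proportional to that of $J^m$. By induction it is a polynomial in $J$. For GMP matrices the corresponding argument is even more rigid.

Let $A\in\GMP(\bC)$ and $R_k=r_k(A)$, $0\leq k\leq g$. By Definition~\ref{def:GMP},
\begin{gather}
(R_k)_{ij}=0\quad\text{if an integer congruent to $k$ lies strictly between $i$ and $j$},\label{eq:zero}\\
(R_k)_{i,i+n}>0\quad\text{if } i\equiv k.\label{eq:pos}
\end{gather}
In particular, $R_k$ has bandwidth at most $n$, and $(R_k)_{i,i+n}=0$ for $i\not\equiv k$. Moreover,
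\begin{gather}\label{eq:linked}
(A_{-1,j},A_{jg})\neq(0,0),\qquad 0\leq j<g.
\end{gather}
Indeed, otherwise $p_j^{(0)}=q_j^{(0)}=0$, and \eqref{eq:entries} gives $Ae_j=\bc_{j+1}e_j$, although $\bc_{j+1}\notin\sigma(A)$.

\begin{Lemma}\label{lem:scalar}
Let $D$ be a bounded self-adjoint matrix of bandwidth at most $g$ that commutes with $A\in\GMP(\bC)$. Then $D$ is a multiple of the identity.
\end{Lemma}

\begin{proof}
Suppose that $D$ has bandwidth at most $m$, where $0\leq m\leq g$. The $(i,i+m+n)$ entry of the identity $DR_k=R_kD$ is
\begin{gather*}
D_{i,i+m}\,(R_k)_{i+m,i+m+n}=(R_k)_{i,i+n}\,D_{i+n,i+m+n}.
\end{gather*}
Choose $k\equiv i+m$. If $m>0$, the right-hand side vanishes, so $D_{i,i+m}=0$ by \eqref{eq:pos}. Descending in $m$, we find that $D$ is diagonal. For $m=0$ the same identity gives $D_{ii}=D_{i+n,i+n}$, and in particular $D_{-1,-1}=D_{gg}$. Finally, $(D_{ii}-D_{jj})A_{ij}=0$ for all $i,j$, so \eqref{eq:linked} yields $D_{jj}=D_{gg}$ for $0\leq j<g$.
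\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A$ be periodic. Then every $R_k$ commutes with $U$. Put
\begin{gather*}
\nu_k=\frac1{(R_k)_{k,k+n}}>0,\qquad D=U+U^{-1}-\sum_{k=0}^g\nu_kR_k.
\end{gather*}
The $n$-th diagonals cancel, so $D$ has bandwidth at most $g$. It is self-adjoint and commutes with $A$. By Lemma~\ref{lem:scalar} it is a real scalar $d$, that is, $\Delta(A)=U+U^{-1}$ with $\Delta$ as in \eqref{eq:disc}.

Conversely, let $\Delta(A)=U+U^{-1}$ for some $\Delta$ of the form \eqref{eq:disc}. Periodicity is Na\u{\i}man's lemma: since $A$ commutes with $U+U^{-1}$, the matrix $X=AU-UA$ satisfies $X=U^{-1}XU^{-1}$, i.e., $X_{ij}=X_{i+n,j-n}$. As $X$ is a band matrix, iteration gives $X=0$.

It remains to find the spectrum. The spectral mapping theorem gives $\sigma(A)\subset\Delta^{-1}([-2,2])$. For the opposite inclusion consider the difference quotient of $\Delta$,
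\begin{gather}\label{eq:F}
F(z)=\nu_g+\sum_{k=0}^{g-1}\nu_kr_k(z)R_k,\qquad (A-z)F(z)=U+U^{-1}-\Delta(z).
\end{gather}
The matrix $R_g$ does not occur in $F$. Hence \eqref{eq:zero} and periodicity show that
\begin{gather}\label{eq:rho}
F(z)_{g+ln,\,g+mn}=\rho(z)\delta_{lm},\qquad l,m\in\bbZ,
\end{gather}
where $\rho$ is a rational function with $\rho(\infty)=\nu_g\neq0$. Let $\Delta(x)=w+w^{-1}$ with $|w|=1$, and put $\xi_N=\sum_{m=1}^Nw^me_{g+mn}$, $N\geq2$. By \eqref{eq:F} and \eqref{eq:rho},
\begin{gather*}
\|(A-x)F(x)\xi_N\|=2,\qquad \|F(x)\xi_N\|\geq\sqrt N\,|\rho(x)|.
\end{gather*}
So $x\in\sigma(A)$ whenever $\rho(x)\neq0$. This covers all but finitely many points of the finite gap set $\Delta^{-1}([-2,2])$, and $\sigma(A)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magic}]
By Theorem~\ref{thm:general}, $A\in A(E,\bC)$ if and only if $\Delta(A)=U+U^{-1}$ for a discriminant $\Delta$ with poles $\bC$ and $\Delta^{-1}([-2,2])=E$. By Lemma~\ref{lem:disc}, the only such discriminant is $\Delta_E$.
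\end{proof}

\section{Functional models}\label{sec:fm}

\subsection{Definitions}\label{sec:def}

Fix $E$ and $\bC$ as in Theorem~\ref{thm:magic}, and write $\Delta=\Delta_E$ in the form \eqref{eq:disc}. By \eqref{eq:Psi}, the zeros $z_0,\dots,z_g$ of $\Psi$ are simple, and $(r_k\Psi)(z_k)=1/\nu_k$.

After a conformal map we may regard $\Omega$ as a bounded plane domain with $n$ analytic boundary curves, each formed by the two sides of an interval of $E$. By reflection, $z$ and $\Psi$ are meromorphic on $\overline\Omega$. The points of $\partial\Omega$ are the pairs $(z,\Psi)=(x,w)\in E\times\bbT$ with $\Delta(x)=w+w^{-1}$, and $\Psi$ maps each boundary curve diffeomorphically onto $\bbT$, preserving orientation.

Take a universal covering $\bbD\to\Omega$ which sends $0$ to the point $z=\infty$. Let $\Gamma$ be its group and $\Gamma^*$ the group of characters $\alpha\colon\Gamma\to\bbR/\bbZ$. The spaces $H^2(\alpha)\subset L^2(\alpha)$ consist of those $f$ in $H^2(\bbD)$ and $L^2(\bbT)$, respectively, for which $f\circ\gamma=e^{2\pi\ii\alpha(\gamma)}f$, $\gamma\in\Gamma$. We view their elements as multivalued functions on $\Omega$ and $\partial\Omega$. Then $\langle f,h\rangle=\int_{\partial\Omega}f\overline h\,\dd\omega$, where the harmonic measure $\omega$ at $z=\infty$ has a positive real analytic density with respect to $|\dd\Psi|$.

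Besides Cauchy's theorem for Hardy class functions we use three classical facts. For the first two see \cite{Fisher,Widom}.
\begin{itemize}\itemsep=0pt
\item[(a)] Every positive real analytic function on $\partial\Omega$ is the modulus of a character automorphic function which is holomorphic and zero-free on $\overline\Omega$. (Solve the Dirichlet problem for its logarithm.)
\item[(b)] Every $\alpha\in\Gamma^*$ is the character of such a function $h_\alpha$ whose modulus is constant on each boundary curve. (The period matrix of the harmonic measures is nonsingular.)
\item[(c)] Polynomials in $z,\Psi,\Psi^{-1}$ are dense in $C(\partial\Omega)$, by the Stone--Weierstrass theorem. Hence their products with any fixed non-zero $f\in H^2(\alpha)$ are dense in $L^2(\alpha)$.
\end{itemize}

In the model of \cite{SY} for Jacobi matrices, the basis comes from a chain of subspaces in which the order of vanishing at infinity increases by one at each step. For GMP matrices the order increases at $z_0,\dots,z_g$ in turn. Let
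\begin{gather*}
H_j=\{h\in H^2(\alpha)\colon h(z_0)=\dots=h(z_{j-1})=0\},\qquad H_{j+mn}=\Psi^mH_j,
\end{gather*}
for $0\leq j\leq g$ and $m\in\bbZ$. Thus $H_0=H^2(\alpha)$, and for $h\in\bigcup_iH_i$ and $j\in\bbZ$,
\begin{gather}\label{eq:order}
h\in H_j\iff v_k(h):=k+n\ord_{z_k}h\geq j\quad\text{for all } 0\leq k\leq g.
\end{gather}
The closed subspace $H_{j+1}$ has codimension one in $H_j$, since it is given by one linear condition and $h_\alpha r_j\Psi\in H_j\setminus H_{j+1}$ for $0\leq j\leq g$. Choose unit vectors
\begin{gather}\label{eq:basis}
f_j^\alpha\in H_j\ominus H_{j+1},\qquad f_{j+n}^\alpha=\Psi f_j^\alpha,\qquad j\in\bbZ.
\end{gather}
As $\bigcap_jH_j=\{0\}$, those with $j\geq0$ form an orthonormal basis of $H^2(\alpha)$. By (c), the whole system is an orthonormal basis of $L^2(\alpha)$. In \cite{Eich} these vectors are written as products of Blaschke factors and normalized reproducing kernels.

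As in \cite{Eich}, their phases are chosen so that the matrix $A(\alpha,\bC)$ of multiplication by $z$ is real. To see that this is possible, note that $h_\alpha\varphi\mapsto h_\alpha\overline{\varphi(\overline z)}$, with $\varphi$ single-valued, is an antiunitary involution of $L^2(\alpha)$. It commutes with $z$ and $\Psi$ and preserves every $H_j$, so it suffices to take vectors $f_j^\alpha$ which it fixes.

\subsection{From characters to periodic GMP matrices}

\begin{Lemma}\label{lem:model}
For every $\alpha\in\Gamma^*$ we have $A(\alpha,\bC)\in A(E,\bC)$.
\end{Lemma}

\begin{proof}
Fix $0\leq k\leq g$ and write $r=r_k$, $f_j=f_j^\alpha$. The matrix $R=r(A(\alpha,\bC))$ of multiplication by $r$ is bounded, real and symmetric, and it commutes with $U$. The only pole of $r$ is a simple one at $z_k$, so $rH_{k+1}\subset H_k$ by \eqref{eq:order}. Hence $R_{ij}=0$ for $i<k<j$, and $R$ has the zero pattern \eqref{eq:zero}. Put
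\begin{gather*}
P_j=R_{kj},\qquad Q_j=\nu_kR_{j,k+n},\qquad k<j\leq k+n.
\end{gather*}
Since $rf_{k+n}-\nu_k^{-1}f_k=(r\Psi-\nu_k^{-1})f_k\in H_{k+1}$, we have $P_{k+n}=1/\nu_k>0$. In particular, $R_{i,k+n}=Q_iP_{k+n}$ for $k<i\leq k+n$.

For $k<j<k+n$ consider
\begin{gather*}
h=(r-r(z_j))f_j-\nu_kP_j\,rf_{k+n}.
\end{gather*}
This function lies in $H_k$ and is orthogonal to $f_k$. So it lies in $H_{k+1}$, which forces $v_k(h)\geq k+n>j$. For $l\neq k$ we also have $v_l(h)>j$. Indeed, $v_l(rf_{k+n})\geq k+n$, while $v_l(f_j)\geq j$ with equality only if $z_l=z_j$, and there $r-r(z_j)$ vanishes. Thus $h\in H_{j+1}$, and $\langle h,f_i\rangle=0$ gives
\begin{gather*}
R_{ij}=Q_iP_j+r(z_j)\delta_{ij},\qquad k<i\leq j.
\end{gather*}
We have shown that $S^{-(k+1)}RS^{k+1}\in\bbA(r(z_{k+1}),\dots,r(z_{k+g}))$ for every $k$, that is, $A(\alpha,\bC)\in\GMP(\bC)$. Multiplication by $\Psi$ has the matrix $U$, so the lemma follows from \eqref{eq:Psi} and Theorem~\ref{thm:magic}.
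\end{proof}

\begin{Remark}\label{rem:signs}
Replace $f_j^\alpha$ by $\eta_jf_j^\alpha$, where $|\eta_j|=1$ and $\eta_{j+n}=\eta_j$. By \eqref{eq:linked}, the matrix stays real if and only if $\eta_j/\eta_g=\pm1$ for all $j$, and then $(p_j,q_j)$ is multiplied by this sign. So $\alpha$ determines $A(\alpha,\bC)$ exactly up to the sign changes in Theorem~\ref{thm:torus}.
\end{Remark}

\subsection{Parametrization of $A(E,\bC)$}

\begin{Lemma}\label{lem:onto}
Every $A\in A(E,\bC)$ is the matrix of multiplication by $z$ in a basis of the form \eqref{eq:basis}, for some $\alpha\in\Gamma^*$.
\end{Lemma}

\begin{proof}
\emph{Step 1: an eigenvector.} By Theorem~\ref{thm:magic}, we may use \eqref{eq:F} and \eqref{eq:rho}. For $w\neq0$ let $V_w$ be the space of sequences $u$ with $u_{j+n}=wu_j$, identified with $\bbC^n$ through $(u_0,\dots,u_g)$. Band matrices commuting with $U$ act on $V_w$. The matrix $K$ of $F(z)$ on $V_{\Psi(z)}$ has the entries
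\begin{gather*}
K_{ij}=\sum_mF(z)_{i,j+mn}\Psi^m,\qquad 0\leq i,j\leq g.
\end{gather*}
These finite sums are meromorphic on $\overline\Omega$, with poles at most at the $z_k$. By \eqref{eq:F}, each column of $K$ solves $Au=zu$. The last column is not identically zero, because $K_{gg}=\rho$.

Divide this column by a rational function of the plane coordinate so that its entries become holomorphic on $\overline\Omega$ and have no common zero there. Then multiply it by a function from (a) so that the resulting entries $f_0,\dots,f_g$ satisfy
\begin{gather}\label{eq:norm}
\sum_{j=0}^g|f_j|^2\,\dd\omega=\frac{|\dd\Psi|}{2\pi}\qquad\text{on }\partial\Omega.
\end{gather}
Let $\alpha$ be their common character, and define $f_j$ for all $j\in\bbZ$ by $f_{j+n}=\Psi f_j$. The sequence $(f_j)$ solves $Au=zu$. Since all $R_k$ are band matrices, it follows that
\begin{gather}\label{eq:eigen}
r_kf_i=\sum_j(R_k)_{ij}f_j,\qquad 0\leq k\leq g,\quad i\in\bbZ.
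\end{gather}
It remains to show that $f_j$ is a unit vector in $H_j\ominus H_{j+1}$.

\emph{Step 2: orthonormality.} For $w\in\bbT$ the matrix of $A$ on $V_w$ is Hermitian. The $n$ points $(x,w)\in\partial\Omega$ give $n$ distinct eigenvalues $x$, with eigenvectors $(f_0,\dots,f_g)$ evaluated at these points. Now $F(x)$ is the function $y\mapsto(\Delta(y)-\Delta(x))/(y-x)$ applied to $A$. This function equals $\Delta'(x)>0$ at $x$ and vanishes at the other eigenvalues. Hence $K/\Delta'(x)$ is the orthogonal projection onto the eigenvector for $x$. With \eqref{eq:norm} and \eqref{eq:Psi} we obtain, on $\partial\Omega$,
\begin{gather}\label{eq:density}
f_i\overline{f_j}\,\dd\omega=\frac{K_{ij}}{\Delta'(z)}\,\frac{\dd\Psi}{2\pi\ii\Psi}=\frac{K_{ij}\,\dd z}{2\pi\ii(\Psi-\Psi^{-1})},\qquad 0\leq i,j\leq g.
\end{gather}
For each $w$ the $n$ projections add up to the identity, so
\begin{gather*}
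\langle\Psi^mf_i,f_j\rangle=\delta_{ij}\int_\bbT w^m\frac{|\dd w|}{2\pi}=\delta_{ij}\delta_{m0}.
\end{gather*}
Thus $\{f_j\}_{j\in\bbZ}$ is orthonormal. Its span is invariant under $z$ and $\Psi^{\pm1}$, so by (c) it is a basis of $L^2(\alpha)$.

\emph{Step 3: zeros.} Fix $0\leq k\leq g$, take all orders at $z_k$, and let $\mu=\min_{j\geq k}\ord f_j\geq0$. If $i>k$, then by \eqref{eq:zero} only indices $j\geq k$ occur in \eqref{eq:eigen}, so $\ord f_i\geq\mu+1$. Consequently $\ord f_k=\mu$, and $\ord f_i=\ord f_{i+n}-1\geq\mu$ for $0\leq i\leq g$. Since $f_0,\dots,f_g$ have no common zero, $\mu=0$. Hence $f_k(z_k)\neq0$ and $f_i(z_k)=0$ for $i>k$. This means that
\begin{gather}\label{eq:flag}
f_j\in H_j\setminus H_{j+1},\qquad j\in\bbZ.
\end{gather}

\emph{Step 4: orthogonality to $H_{j+1}$.} For $0\leq i,j\leq g$, the meromorphic differential
\begin{gather*}
\theta_j=\frac{K_{ij}\,\dd z}{2\pi\ii(\Psi-\Psi^{-1})f_i}
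\end{gather*}
has character $-\alpha$ and equals $\overline{f_j}\,\dd\omega$ on $\partial\Omega$, by \eqref{eq:density}. So it does not depend on $i$ and has no poles on $\partial\Omega$. As the $f_i$ have no common zero, it can have poles only at the $z_k$. For large $m$, therefore, $\Psi^m\theta_j$ is holomorphic on $\overline\Omega$, and Cauchy's theorem gives
\begin{gather*}
\langle h,f_{j-mn}\rangle=\int_{\partial\Omega}h\Psi^m\theta_j=0,\qquad h\in H^2(\alpha).
\end{gather*}
Thus the expansion of a non-zero $h\in H^2(\alpha)$ in the basis $\{f_j\}$ has a first non-zero term, say of index $l$. By \eqref{eq:flag}, $h\notin H_{l+1}$. So $h\in H_{j+1}$ implies $l>j$, and hence $h\perp f_j$. This proves $f_j\perp H_{j+1}$ for $0\leq j\leq g$. Multiplication by powers of $\Psi$ extends it to all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
By Lemma~\ref{lem:model} and Remark~\ref{rem:signs} the map is well defined, and by Lemma~\ref{lem:onto} it is onto. Suppose that $A(\alpha,\bC)=A(\beta,\bC)$ after a suitable choice of signs. The unitary operator $T\colon f_j^\alpha\mapsto f_j^\beta$ then commutes with $z$ and $\Psi^{\pm1}$, and by (c) with all continuous functions on $\partial\Omega$. Hence $|f_0^\alpha|=|f_0^\beta|$ a.e.\ on $\partial\Omega$, and $T$ is multiplication by the unimodular function $\varphi=f_0^\beta/f_0^\alpha$. Since $T$ maps $H^2(\alpha)$ onto $H^2(\beta)$, both
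\begin{gather*}
\varphi=(Th_\alpha)/h_\alpha\qquad\text{and}\qquad\overline\varphi=(T^{-1}h_\beta)/h_\beta
\end{gather*}
belong to $H^2(\bbD)$. Therefore $\varphi$ is constant, and its character $\beta-\alpha$ is trivial.
\end{proof}

\begin{Remark}
By Theorem~\ref{thm:general} and Lemma~\ref{lem:disc}, every periodic GMP matrix lies in some $A(E,\bC)$ with $\bC$ an ordering of the finite poles of $\Delta_E$. Lemma~\ref{lem:onto} therefore also shows that its spectrum is purely absolutely continuous, of multiplicity two. The expression of the discriminant as the trace of a transfer matrix, given in \cite{Eich}, is not needed above, and we do not rederive it.
\end{Remark}

\end{document}
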